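\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\ko}{\mathcal O}
\newcommand{\kc}{\mathcal C}
\newcommand{\ke}{\mathcal E}
\newcommand{\ki}{\mathcal I}
\newcommand{\kl}{\mathcal L}
\newcommand{\kn}{\mathcal N}
\newcommand{\kv}{\mathcal V}
\newcommand{\kx}{\mathcal X}
\newcommand{\ky}{\mathcal Y}
\newcommand{\Mg}{\overline M_g}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Spec}{Spec}
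\DeclareMathOperator{\ob}{ob}

\begin{document}

\title[Normal bundles of general curves]{Normal bundles of general curves and embeddings of primitive multiple curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a very general complex curve of genus $g\geq22$, and $N$ a very general line bundle on $C$ of any degree $d\geq0$. We prove that a smooth projective surface containing $C$ with normal bundle $N$ is ruled over $C$, with $C$ as a section. This extends to curves that do not move a result of Harris and Mumford on curves that move in a linear system. It determines which primitive multiple curves with very general support and conormal bundle embed in a smooth surface. It also implies that for every $d\geq1$ the cone over $(C,N)$ is not smoothable, and neither is any normal surface singularity with the same exceptional curve and conormal bundle. In every genus $g\geq4$ we prove that a very general neighbourhood of self-intersection zero and of large finite order is not realized in any algebraic surface. The method is to let $N$ tend to the trivial bundle and to study the stable limit of the surface.
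\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{primitive multiple curve} of multiplicity $n$ is a scheme $Y$ whose reduction is a smooth irreducible curve $C$, and which is locally isomorphic to the divisor $nC$ of a smooth surface. Here $C$ will be complex and projective, of genus $g$. The conormal sheaf $L=\ki_C/\ki_C^2$ is a line bundle on $C$. These schemes were introduced by B\u anic\u a and Forster \cite{BF}. They were classified by Bayer and Eisenbud \cite{BE} for $n=2$, and parametrized by Dr\'ezet \cite{Dr} for all $n$.

By definition, $Y$ lies on a smooth surface locally. One wants to know when it lies on a smooth algebraic surface globally. There is one obvious family of examples. An extension
\begin{equation}\label{ext}
0\longrightarrow\ko_C\longrightarrow E\longrightarrow L^*\longrightarrow0
\end{equation}
with class $\sigma\in H^1(C,L)$ defines a section of the bundle of lines $\P(E)$. We denote by $C_n(\sigma)$ the $n$-th multiple of this section. The curve $C_n(0)$ is called \emph{trivial}.

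The question is answered in \cite[theorem 7.1]{BE} for double structures on $\P_1$. In any genus, Dr\'ezet \cite[1.1.7]{Dr} deduces from a theorem of Hartshorne \cite{Ha} that only the curves $C_n(\sigma)$ can be embedded when $\deg(L)<-4g-5$.

This article settles the question, in every degree and every multiplicity, when $(C,L)$ is very general and $g\geq22$. The answer comes from a theorem on the normal bundles of smooth curves in surfaces, which also has consequences for surface singularities.

\subsection{Normal bundles of general curves}

By a \emph{pair} $(S,C)$ we mean a smooth connected projective surface $S$ together with an embedding $C\subset S$. The pair is \emph{ruled} if there is a morphism $S\to C$, with general fibre $\P_1$, which restricts to the identity on $C$. It is \emph{regular} if $H^1(S,\ko_S)=0$.

\begin{theorem}\label{main}
Let $C$ be a very general curve of genus $g\geq22$, let $d\geq0$, and let $N\in\Pic^d(C)$ be very general. Then every pair $(S,C)$ with normal bundle $N$ is ruled.
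\end{theorem}

\begin{para}\emph{Earlier results --}
The moduli space $\Mg$ is not uniruled for $g\geq22$ (Harris--Mumford \cite{HM}, Eisenbud--Harris \cite{EH}, Farkas--Jensen--Payne \cite{FJP}). As Harris and Mumford pointed out, a very general curve therefore cannot move in a linear system on a surface that is not birationally ruled. Sernesi \cite{Se} studies this question in lower genus. The case $d\geq g$ of theorem \ref{main} is close to these results, since $N$ then has a section.

For $0\leq d<g$ we have $H^0(C,N)=0$, so $C$ does not move in $S$, even to first order. For $d=0$ no multiple of $C$ moves either, and the Hodge index theorem gives no bound on the invariants of $S$. We nevertheless construct a rational curve in $\Mg$. The theorem thus holds in every genus $g\geq4$ for which $\Mg$ is not uniruled.
\end{para}

\begin{para}\emph{The hypotheses --}
None of them can simply be dropped. If $d<0$, every finite order neighbourhood is algebraic (proposition \ref{negative}). Special bundles occur on non-ruled surfaces: every curve lies on its symmetric square with normal bundle $\ko_C(P)$, and is a fibre of a non-isotrivial fibration. Finally, a general curve of genus $g\leq9$ or $g=11$ lies on a K3 surface, and blowing up points of the curve produces every normal bundle of degree at most $g-2$. We do not determine the exceptional bundles, nor the smallest genus for which the theorem holds.
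\end{para}

\begin{para}\emph{The method --}
Irregular pairs are treated with the Albanese map, as in the study of curves of positive self-intersection in \cite{MPP}. Suppose that a very general $N\in\Pic^0(C)$ is the normal bundle of a regular pair. We let $N$ tend to $\ko_C$ in a general direction $u\in H^1(C,\ko_C)$, and take the limit $(X,C)$ in the sense of Koll\'ar, Shepherd-Barron and Alexeev. Such limits were used for plane curves by Hassett \cite{Has}.

The surface $X$ is smooth along $C$ and $H^1(X,\ko_X)=0$, so $C$ moves in a pencil on $X$. The difficulty is that $X$ may be reducible and the pencil may be isotrivial. In that case the component containing $C$ is $C\times\P_1$, and the rest of $X$ is attached along at least two fibres. The obstruction to deforming the pencil is a non-zero multiple of $u$ on one of them. We follow this class from component to component, and find that $u$ lies on every quadric containing the canonical curve. This contradicts the choice of $u$ (theorem \ref{special}).
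\end{para}

\subsection{Embeddings of primitive multiple curves}

\begin{para}\emph{Genus at least $22$ --}
Let $(C,L)$ be very general. If $\deg(L)>0$, all primitive multiple curves with conormal bundle $L$ embed in smooth projective surfaces; this is a consequence of theorems of Grauert and Artin. If $\deg(L)\leq0$, only the curves $C_n(\sigma)$ do (theorem \ref{classif}). In particular no non-trivial double curve embeds.
\end{para}

\begin{para}\emph{Genus at least $4$ --}
When $\Mg$ is uniruled, the existence of the limit pencil is no contradiction. But the Hodge bundle of this pencil has a quotient of degree at most $1$, and bend-and-break can be applied. We obtain an integer $n(g)$ such that, for very general $(C,L)$ with $\deg(L)\leq0$, the trivial curve of multiplicity $n(g)$ lies only on ruled pairs (theorem \ref{linear}). It follows that a very general primitive curve of multiplicity $n>n(g)$ lies on no smooth algebraic surface (theorem \ref{general}). The main case is $\deg(L)=0$: algebraic neighbourhoods of self-intersection zero are not dense, for the topology of finite jets, among formal ones. The genera $2$ and $3$ remain open.

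Non-algebraizable germs of surfaces along compact curves have been constructed by Lvovski \cite{Lv} and by Falla Luza, Loray and Sad \cite{FLS}. For torsion normal bundles, Neeman \cite{Ne} obtained restrictions on the Ueda classes \cite{Ue} of curves in projective surfaces. The integration of double curves inside a given projective space is studied in \cite{ABL}.
\end{para}

\subsection{Deformations of surface singularities}

Cones over curves of positive genus and large degree are not smoothable (Mumford \cite{Mu}, Pinkham \cite{Pi}); for $g\geq2$, degree at least $4g+5$ suffices. For very general $(C,L)$ with $g\geq22$ we remove the condition on the degree. Consider any normal surface singularity whose minimal resolution has exceptional curve $C$, with conormal bundle $L$. We show that all its one-parameter deformations are equisingular (theorem \ref{sing}). The singularity need not be a cone, and nothing is assumed about the higher order neighbourhoods of $C$.

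\subsection{Outline of the following chapters}

Chapter \ref{prelim} contains the facts that we need on primitive multiple curves, ruled pairs and stable pairs.

Chapter \ref{irreg} deals with irregular surfaces.

In chapter \ref{degen} we study the limit of a pair whose normal bundle becomes trivial, and prove theorem \ref{main}.

Chapter \ref{embed} gives the applications to primitive multiple curves, and chapter \ref{singul} the application to singularities.

\subsection{Notation}

The ground field is $\C$. A subset of an irreducible variety is \emph{thin} if it is contained in a countable union of proper closed subsets, and \emph{very general} means outside a thin subset. We say that $(C,N)$ is very general if $C$ is very general and $N$ is very general in $\Pic^d(C)$.

The Jacobian of $C$ is denoted by $J$. We will use the condition
\[
\text{(H)}\qquad g\geq4,\quad \Aut(C)\text{ is trivial},\quad J\text{ is simple}.
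\]
It holds for very general curves of genus $g\geq 4$, and implies that $C$ is not hyperelliptic.

The letter $R$ denotes the local ring of a closed point on a smooth curve, $s$ a uniformizer and $K$ the fraction field. A \emph{base change} replaces this curve by a finite cover. We put $C_R=C\times\Spec(R)$ and $C_K=C\times\Spec(K)$.

Let $\kx$ be an $R$-scheme with special fibre $X$, $U\subset X$ an open set and $F$ a coherent sheaf on $\kx$, flat over $R$. If $t\in H^0(U,F/s^jF)$ has local lifts $t_\alpha$ to $F$, we denote by
\[
\ob(t)\in H^1(U,F/sF)
\]
the class of the cocycle $(t_\alpha-t_\beta)/s^j$. It is the obstruction to lifting $t$ modulo $s^{j+1}$.

\section{Preliminaries}\label{prelim}

From now on $g\geq2$.

\subsection{Primitive multiple curves}

\begin{para}\label{recall}\emph{Construction by gluing --}
We recall some results of \cite[chapters 4 and 5]{Dr}. Let $Y$ be a primitive curve of multiplicity $n$ with conormal bundle $L$, and $Y_k\subset Y$ the subscheme defined by $\ki_C^k$. The local automorphisms of $Y_{k+1}$ inducing the identity on $Y_k$ and on $L$ form a vector bundle $A_k$ on $C$. We have $A_1=T_C\otimes L$, and for $k\geq2$ an exact sequence
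\[
0\longrightarrow T_C\otimes L^k\longrightarrow A_k\longrightarrow L^{k-1}\longrightarrow0 .
\]
All extensions of $Y_k$ to multiplicity $k+1$, with conormal bundle $L$, are obtained by twisting $Y_{k+1}$ by elements of $H^1(C,A_k)$.

Write $C=U_1\cup U_2$, where the $U_i$ are affine, $L$ is trivial on each of them, and $U_1\cap U_2$ has an \'etale coordinate $x$. Then $Y$ is obtained by gluing the schemes $U_i\times\Spec(\C[y]/(y^n))$. The gluing map can be taken to be that of the trivial curve, composed with substitutions
\[
(x,y)\longmapsto(x+\theta_ky^k,\ y+\beta_ky^k),\qquad 1\leq k<n,\quad\beta_1=0 .
\]
It is enough to take $\theta_k$ and $\beta_k$ in fixed finite dimensional spaces of functions, representing $H^1(T_C\otimes L^k)$ and $H^1(L^{k-1})$. So there is a family, parametrized by an affine space $P_n(C,L)$, in which every primitive curve of multiplicity $n$ with conormal bundle $L$ occurs.

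The curve $Y$ is \emph{split} if there is a retraction $Y\to C$. The local extensions to $Y_{k+1}$ of a retraction of $Y_k$ form a torsor under $T_C\otimes L^k$. A trivialization of $Y$ consists of a retraction and an $\ko_C$-linear section of $\ki_C\to L$.
\end{para}

\begin{para}\label{blow}\emph{Blowing up --}
Let $S$ be a surface which is smooth along $C$, and $D$ an effective divisor on $C$. The \emph{blow-up along $D$} is obtained by blowing up the points of $D$ one after the other, each time on the strict transform of $C$. The normal bundle $N$ becomes $N(-D)$, and $K_S+C$ pulls back to the corresponding divisor of the new surface. A pair is ruled, or regular, if and only if its blow-up is. If the curve $nC$ is trivial, it remains trivial (cf.\ \cite[5.4]{Dr}). The same construction applies over $R$, when $D$ is a sum of sections of $C_R$.
\end{para}

A \emph{family} of primitive curves over $R$ is an $R$-scheme $\ky\supset C_R$ which is locally the product of an open subset of $C_R$ with $\Spec(\C[y]/(y^n))$. We write $Y_K$ and $Y_0$ for its generic and special fibres.

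\begin{lemma}\label{separ}
Let $\ky$ and $\ky'$ be families whose conormal bundles have degree at most $0$.

\noindent 1 -- Every retraction $Y_K\to C_K$ extends to $\ky$.

\noindent 2 -- Suppose that both conormal bundles are the pull-back of a non-torsion bundle $L$ on $C$, and that there is an isomorphism $Y_K\simeq Y'_K$ inducing the identity on $C_K$. Then $Y_0\simeq Y'_0$, or one of these two curves is trivial.
\end{lemma}

\begin{proof}
Let $F$ be a vector bundle on $C_R$ whose special fibre has no non-zero section. Then every section over $C_K$ of an $F$-torsor extends to $C_R$. Indeed, write it as $p_\alpha+s^{-m}\phi_\alpha$, where $p_\alpha$ and $\phi_\alpha$ are local sections of the torsor and of $F$, and $m\geq0$ is minimal. If $m>0$, the $\phi_\alpha$ define a non-zero section of $F/sF$.

Applying this to the torsors of retractions, one order at a time, gives 1.

For 2, note that substituting $y=s^ay'$, with $a>0$, in the gluing maps of a family gives a new family with the same generic fibre. Its conormal lattice is multiplied by $s^{-a}$, and its special fibre is trivial. After doing this, if necessary, to one of the two families, we may assume that the given isomorphism identifies the conormal bundles over $R$. Since $H^0(C,A_k)=0$ for all $k\geq1$, the isomorphism then extends over $R$, one order at a time.
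\end{proof}

\subsection{Ruled pairs}

If $(S,C)$ is ruled, we can contract the components of fibres that do not meet $C$ and obtain a $\P_1$-bundle. So a neighbourhood of $C$ is isomorphic to a neighbourhood of the section defined by an extension (\ref{ext}).

Let $(S,C)$ be any pair with trivial normal bundle. Choose local sections $\tau_\alpha$ of $\ko_S(C)$ lifting a trivialization of $N$. The cocycle $u_{\alpha\beta}=(\tau_\alpha-\tau_\beta)_{|C}$ defines the (first) \emph{Ueda class} $u\in H^1(C,\ko_C)$, up to a non-zero scalar. The local equations $y_\alpha=1/\tau_\alpha$ of $C$ satisfy
\begin{equation}\label{ueda}
y_\beta\equiv y_\alpha+u_{\alpha\beta}y_\alpha^2\pmod{y_\alpha^3}.
\end{equation}
We consider the following condition on a pair:
\[
(*)\qquad \deg(N)\geq0\text{ and $N$ is not torsion,\quad or\quad $N$ is trivial and }u\neq0 .
\]

\begin{lemma}\label{ruled}
Let $(S,C)$ be a pair satisfying $(*)$ which has a retraction $S\to C$. Then it is ruled. Moreover, at most one irreducible curve of $S$ is disjoint from $C$ and dominates $C$, and such a curve is a section.
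\end{lemma}

\begin{proof}
Suppose that the general fibre $F$ has genus $h\geq1$. Let $S'\to C$ be the relatively minimal model and $C'$ the image of $C$. The bundle $\omega=\omega_{S'/C}$ is nef, by the canonical bundle formula if $h=1$ and by \cite{Be} if $h\geq2$. So
\[
0\leq\omega\cdot C'=-C'^2\leq-C^2\leq0 .
\]
Hence $S\to S'$ is an isomorphism near $C$, and $\omega\cdot C'=0$. If $h=1$ this gives $\chi(\ko_{S'})=0$. If $h\geq2$ it gives $\omega^2=0$, by the Hodge index theorem. In both cases the fibration is smooth and isotrivial (for $h\geq2$, by the slope inequality \cite{Xi}).

After a finite \'etale base change the fibration is a product. We may take the section to be constant: by a translation if $h=1$, and because its square is $0$ if $h\geq2$. So $N$ is torsion. If $N$ is trivial, $u$ vanishes on a finite cover of $C$, and the trace shows that $u=0$. This contradicts $(*)$.

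Thus the pair is ruled, and we may assume that $S$ is a $\P_1$-bundle. Then $S\setminus C$ is a torsor under $L=N^*$, of class $\pm u$ if $N$ is trivial. A complete curve in $S\setminus C$ gives a section of this torsor over a finite cover of $C$. This is impossible if $N$ is trivial and $u\neq0$. If $N$ is not torsion, $L$ has no non-zero section on any finite cover, so the torsor has at most one section on each of them. This proves the last assertion.
\end{proof}

\begin{corollary}\label{notruled}
Let $(A,C+\Delta)$ be a normal projective log canonical surface with $K_A+C+\Delta$ ample. Suppose that $A$ is smooth along $C$ and that $\Delta\cap C=\emptyset$. Let $(S,C)$ be the blow-up of the minimal resolution of $A$ along an effective divisor of $C$. If $(S,C)$ satisfies $(*)$, it is not ruled.
\end{corollary}

\begin{proof}
The pull-back of $K_A+C+\Delta$ is a big divisor $K_S+C+\Delta'$, where $\Delta'$ is disjoint from $C$ and has coefficients at most $1$. If the pair were ruled, lemma \ref{ruled} would show that this divisor has degree at most $-2+1+1=0$ on a general fibre.
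\end{proof}

\subsection{Stable pairs}

We refer to \cite{Ko2,Ko3} for semi-log canonical surfaces. Such a surface $X$ is determined by its normalization, the reduced conductor curve on it, and an involution of the normalized conductor which is not the identity on any component \cite[5.2, 5.3]{Ko2}.

In this article a \emph{stable pair} $(X,C)$ is a connected projective semi-log canonical surface pair such that $K_X+C$ is ample \emph{and $X$ is smooth along the smooth curve $C$}. The normalized component containing $C$, with its conductor $\Delta$, then satisfies the hypotheses of corollary \ref{notruled}.

On normal surfaces we use Mumford's intersection product.

\begin{lemma}\label{adj}
Let $A$ be a normal surface, $\Gamma\subset A$ a complete irreducible curve of geometric genus $g$, and $B$ an effective divisor not containing $\Gamma$. Then
\[
(K_A+\Gamma+B)\cdot\Gamma\geq2g-2 .
\]
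If equality holds, then $\Gamma$ is smooth, $A$ is smooth along $\Gamma$, and $B\cap\Gamma=\emptyset$.
\end{lemma}

\begin{proof}
On the minimal resolution $A'$, the pull-back of $K_A+\Gamma+B$ is $K_{A'}+\Gamma'+B'$, where $\Gamma'$ is the strict transform. The divisor $B'$ is effective. It contains the strict transform of $B$ and all the exceptional curves over points of $\Gamma$. The product is $2p_a(\Gamma')-2+B'\cdot\Gamma'$.
\end{proof}

\begin{proposition}\label{limit}
Suppose that $C$ is not hyperelliptic, and let $(S_K,C_K)$ be a regular pair over $K$. After a base change there exist a normal flat projective $R$-scheme $\kx$, a divisor $\kc=C_R$ in its smooth locus over $R$, and a sum $D$ of sections of $\kc$, such that:

\noindent 1 -- the special fibre $(X,C)$ is a stable pair, and $H^1(X,\ko_X)=0$;

\noindent 2 -- the generic fibre of the blow-up $\wt\kx$ of $\kx$ along $D$ is isomorphic to $S_K$ in a neighbourhood of $C_K$.
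\end{proposition}

\begin{proof}
We first work over $\overline K$ and omit the index. Since $H^1(K_S)=0$, the system $|K_S+C|$ induces the canonical embedding of $C$. If its image were a curve, $S$ would dominate $C$ and would not be regular. So $K_S+C$ is big.

A curve on which $K_S+C$ is negative is a $(-1)$-curve disjoint from $C$. We contract such curves until $K_S+C$ is nef. A curve on which it is then zero is either a $(-1)$-curve $E$ with $E\cdot C=1$, or a $(-2)$-curve disjoint from $C$. We contract curves of the first kind as long as there are any, and then those of the second kind. We obtain a stable pair $(S',C)$ with Du Val singularities and $H^1(\ko_{S'})=0$. Near $C$, the surface $S$ is the blow-up of $S'$ along a divisor of $C$. After a base change everything is defined over $K$, and the points of this divisor extend to sections of $C_R$.

By the stable reduction theorem (\cite{HX}, \cite[chapter 2]{Ko3}), after another base change $(S',C)$ extends to a normal flat projective pair $(\kx,\kc)$ over $R$, with $(\kx,\kc+X)$ log canonical and $K_\kx+\kc$ ample. The special fibre is semi-log canonical, hence Du Bois, so $h^1(\ko)$ is constant in the family \cite{KK}. It remains to identify $\kc$ and to see that $\kx$ is smooth along it.

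As $X$ is Cartier and $(\kx,\kc+X)$ is log canonical, $\kx$ is regular and $\kc+X$ has normal crossings at the generic points of $\kc\cap X$. By adjunction, the normalization $\kc^\nu$ is log canonical with its special fibre as boundary, and $K_{\kc^\nu}$ is the pull-back of $K_\kx+\kc$. So $\kc^\nu$ is a family of stable curves. By uniqueness of stable limits, $\kc^\nu=C_R$.

Hence $\Gamma=\kc\cap X$ is irreducible and birational to $C$, and $(K_\kx+\kc)\cdot\Gamma=2g-2$. Apply lemma \ref{adj} on the normalization of $X$, with $B$ the conductor. It shows that $X$ is normal and smooth along $\Gamma$, and that $\Gamma=C$. So $\kx$ is smooth over $R$ along $\kc$, and $\kc=C_R$.
\end{proof}

\subsection{Double curves}\label{double}

Let $\kx$ be a normal threefold, flat over $R$. Suppose that, along a smooth irreducible curve $\Gamma$, the special fibre consists of two smooth branches $A$ and $Y$ crossing normally. At each point of $\Gamma$ there are analytic coordinates in which
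\begin{equation}\label{node}
\kx:\ xy=s^eh(z,s),\qquad A:\ y=s=0,\qquad Y:\ x=s=0,
\end{equation}
with $h(z,0)\not\equiv0$. The integer $e\geq1$ does not depend on the point, since $\kx$ has a transversal singularity of type $A_{e-1}$ at a general point of $\Gamma$.

The ideal $I$ of functions vanishing to order at least $e$ along $Y$ is $(x,s^e)$. If $\phi=px+qs^e\in I$, then
\begin{equation}\label{pole}
\phi_{|A}=p\,x,\qquad(\phi/s^e)_{|Y}=p\,\frac{h(z,0)}{y}+q .
\end{equation}
So the conormal class of $\phi_{|A}$ determines the polar part of $(\phi/s^e)_{|Y}$. This defines a non-zero morphism
\begin{equation}\label{T1}
N_{\Gamma/A}^*\longrightarrow N_{\Gamma/Y}.
\end{equation}

\section{Irregular surfaces}\label{irreg}

In this chapter $C$ satisfies (H).

\subsection{The normal bundle of the curve in its Jacobian}

Let $\iota:C\to J$ be an Abel--Jacobi embedding and $Q$ its normal bundle:
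\[
0\longrightarrow T_C\longrightarrow H^1(\ko_C)\otimes\ko_C\longrightarrow Q\longrightarrow0 .
\]
The map $H^1(T_C)\to H^1(\ko_C)\otimes H^1(\ko_C)$ is dual to the multiplication $H^0(\omega_C)^{\otimes2}\to H^0(\omega_C^2)$. It is injective by Noether's theorem, so $H^0(Q)=H^1(\ko_C)$.

We call $u\in H^1(\ko_C)=H^0(\omega_C)^*$ \emph{ordinary} if some quadric containing the canonical curve does not vanish at $u$. Since $g\geq4$, the ordinary classes form a non-empty open set, stable under $\C^*$. They are non-zero.

\begin{lemma}\label{cup}
1 -- If $u$ is ordinary, the cup product by $u$ is an injection $H^0(Q)\to H^1(Q)$.

\noindent 2 -- We have $H^0(Q\otimes M)=0$ for general $M\in\Pic^0(C)$.
\end{lemma}

\begin{proof}
Suppose that $u\cup v=0$ with $v\neq0$. Then the bilinear form $u\otimes v$ on $H^0(\omega_C)$ factors through $H^0(\omega_C^2)$. It is symmetric, so $v$ is proportional to $u$. It vanishes on the quadrics containing $C$, so $u$ is not ordinary.

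For 2 we use the first order argument of Green and Lazarsfeld \cite{GL}. If $H^0(Q\otimes M)$ were never zero, some non-zero $v\in H^0(Q)$ would deform along a curve of $\Pic^0(C)$ with tangent vector $u$ at the origin. We would then have $u\cup v=0$.
\end{proof}

\subsection{The Albanese map}

\begin{proposition}\label{alb}
Let $(S,C)$ be a pair such that the restriction $H^1(\ko_S)\to H^1(\ko_C)$ is non-zero. It is ruled in each of the following cases:

\noindent 1 -- $\deg(N)=0$, and $H^0(Q\otimes N^{-k})=0$ for all $k\geq1$;

\noindent 2 -- $N$ is trivial and the Ueda class $u$ is ordinary.
\end{proposition}

\begin{proof}
Condition $(*)$ holds in both cases; in the first one $N$ is not torsion, because $H^0(Q)\neq0$. Since $J$ is simple, the map $J\to\Alb(S)$ has finite kernel. By Poincar\'e's reducibility theorem there is a morphism $a:S\to J$ with $a_{|C}=m\iota$ for some $m\geq1$. Multiplication by $m$ is \'etale. So on a tubular neighbourhood of $C$ we can write $a=mb$, where $b$ is holomorphic and $b_{|C}=\iota$.

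Suppose that the image of $b$ lies in $\iota(C)$. Then $a(S)$ is the curve $m\iota(C)$. This curve generates $J$, so its geometric genus is at least $g$, and $C$ is its normalization. Thus $a$ lifts to a retraction $S\to C$, and lemma \ref{ruled} applies.

Otherwise, let $k\geq1$ be the largest integer such that $b^*\ki_{\iota(C)}\subset\ki_C^k$. We obtain a non-zero section $v$ of $Q\otimes N^{-k}$, which is impossible in case 1. In case 2 the section $v$ is a constant vector of $H^1(\ko_C)$. Take local equations $y_\alpha$ as in (\ref{ueda}). There are local retractions $x_\alpha$ onto $C$ such that, in linear coordinates on $J$,
\[
b\equiv\iota(x_\alpha)+y_\alpha^k\,v+y_\alpha^{k+1}\,w_\alpha(x_\alpha)\pmod{y_\alpha^{k+2}} .
\]
Indeed, compose $b$ with a local retraction of $J$ onto $\iota(C)$. The coefficient of $y_\alpha^k$ is then $v$ modulo $T_C$, and a change of $x_\alpha$ at order $k$ removes the tangential difference. On an overlap, (\ref{ueda}) gives
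\[
\iota(x_\alpha)-\iota(x_\beta)\equiv y_\alpha^{k+1}\,(k\,u_{\alpha\beta}\,v+w_\beta-w_\alpha)\pmod{y_\alpha^{k+2}} .
\]
So $x_\alpha$ and $x_\beta$ agree modulo $y_\alpha^{k+1}$, and the coefficient on the right is tangent to $\iota(C)$. Hence $u\cup v=0$ in $H^1(Q)$, contrary to lemma \ref{cup}.
\end{proof}

\begin{corollary}\label{dicho}
Let $d\geq0$ and let $N\in\Pic^d(C)$ be very general. Every pair with normal bundle $N$ is regular or ruled.
\end{corollary}

\begin{proof}
Blowing up along a fixed divisor of degree $d$, we may assume that $d=0$. By lemma \ref{cup}, $N$ satisfies condition 1 of proposition \ref{alb}. It remains to exclude the case where $S$ is irregular and $H^1(\ko_S)\to H^1(\ko_C)$ is zero. The Albanese map is then non-constant and contracts $C$. Its image is a curve, since $C^2=0$. By Zariski's lemma a multiple of $C$ is a fibre of a fibration. So $N$ is torsion, which is not the case.
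\end{proof}

\section{Degeneration of the normal bundle}\label{degen}

In this chapter $C$ satisfies (H). A curve isomorphic to $C$ is therefore identified with $C$ in a unique way.

\subsection{Isotrivial pencils on stable pairs}

Let $(X,C)$ be a stable pair, and $\tau$ a section of $\ko_X(C)$ whose restriction to $C$ is non-zero. The sections $1$ and $\tau$ span a pencil $(C_a)_{a\in\P_1}$, with $C_\infty=C$. Its general member is a smooth curve in the smooth locus of $X$. The pencil is \emph{isotrivial} if its general member is isomorphic to $C$.

\begin{proposition}\label{product}
Suppose that the pencil is isotrivial.

\noindent 1 -- The component $A$ of $X$ containing $C$ is $C\times\P_1$, and $\tau_{|A}$ is the second projection.

\noindent 2 -- The closure of $X\setminus A$ is a disjoint union $Y_1\sqcup\dots\sqcup Y_r$, with $r\geq2$. The surface $Y_i$ crosses $A$ normally along a fibre $\Gamma_i=C\times\{a_i\}$, the $a_i\in\C$ being distinct. Each $(Y_i,\Gamma_i)$ is a stable pair.

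\noindent 3 -- If $H^1(X,\ko_X)=0$, then $H^1(Y_i,\ko_{Y_i})=0$ for some $i$.
\end{proposition}

\begin{proof}
Let $A$ be for the moment the normalized component, $\Delta$ its conductor, and $H=K_A+C+\Delta$. The divisor $H$ is ample and $H\cdot C=2g-2$. We view the $C_a$ as divisors on $A$.

As $\Aut(C)$ is trivial, $A$ is birational to $C\times\P_1$ over $\P_1$. An exceptional curve over a log canonical surface has genus at most $1$, so no curve $C\times\{a\}$ is contracted in $A$. Thus $C_a=\Gamma_a+B_a$, where $\Gamma_a$ is birational to $C$, and $B_a$ is effective and does not contain $\Gamma_a$.

If $\Gamma_a\not\subset\Delta$, write $H\sim K_A+\Gamma_a+(B_a+\Delta)$. If $\Gamma_a\subset\Delta$, write $H=K_A+\Gamma_a+(C+\Delta-\Gamma_a)$. In both cases lemma \ref{adj} gives $H\cdot\Gamma_a\geq2g-2=H\cdot C_a$. So $B_a=0$ and equality holds. Hence every $C_a$ is smooth and lies in the smooth locus of $A$.

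It follows that $A$ is smooth, that the projection $A\dashrightarrow C$ is a morphism, and that all the $C_a$ are sections of it. The pencil has no base point $P$, for the member through another point of the fibre of $P$ would meet this fibre twice. So $A\to C\times\P_1$ is a bijective birational morphism, and hence an isomorphism.

The conductor is disjoint from $C$, so it is a union of $r$ fibres $\Gamma_i=C\times\{a_i\}$. As $H$ has degree $r-1$ on the rational fibres, $r\geq2$. The section $\tau$ now defines a morphism $X\to\P_1$, which is locally constant on the union of the other components. Hence no two of the $\Gamma_i$ are glued together, or joined through the other components. No $\Gamma_i$ is glued to itself, since $\Aut(C)$ is trivial.

So $\Gamma_i$ is glued to a conductor curve of another normalized component. This curve has geometric genus $g$, and $K_X+C$ has degree $2g-2$ on it. By lemma \ref{adj} it is smooth, lies in the smooth locus, and meets no other conductor curve. This proves 1 and 2, since $K_{Y_i}+\Gamma_i$ is the restriction of $K_X+C$.

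If $H^1(\ko_X)=0$, the Mayer--Vietoris sequence gives an injection
\[
H^1(\ko_A)\oplus\bigoplus_iH^1(\ko_{Y_i})\longrightarrow\bigoplus_iH^1(\ko_{\Gamma_i}).
\]
In particular $H^1(\ko_{Y_i})$ injects into $H^1(\ko_{\Gamma_i})$. Its image is the Lie algebra of the image of $\Pic^0(Y_i)$ in the simple abelian variety $\Pic^0(\Gamma_i)$. So $h^1(\ko_{Y_i})$ is $0$ or $g$. Since $g+\sum h^1(\ko_{Y_i})\leq rg$, assertion 3 follows.
\end{proof}

\subsection{Obstruction classes on tails}

Let $\kx$ be as in proposition \ref{limit}. A \emph{tail} of $X$ is a stable pair $(Y,\Gamma)$ with the following properties: $Y$ is a union of components of $X$; it meets the other components only along $\Gamma$; there it crosses normally a component $A=C\times\P_1$, of which $\Gamma$ is a fibre $C\times\{a\}$.

The pairs $(Y_i,\Gamma_i)$ of proposition \ref{product} are tails. If that proposition is applied to a tail, the resulting pairs are again tails of $X$.

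\begin{proposition}\label{tail}
Let $(Y,\Gamma)$ be a tail, $U\subset X$ an open set containing $Y$, $j\geq1$, and $t\in H^0(U,\ko_\kx/s^j)$. Suppose that near $\Gamma$ the restriction $t_{|A}$ is an affine coordinate of the factor $\P_1$. Then the class $u=\ob(t)_{|\Gamma}\in H^1(\ko_C)$ is not ordinary.
\end{proposition}

\begin{proof}
We use induction on the number of components of $Y$. Suppose that $u$ is ordinary. We take the notation of \ref{double}, with $I$ the ideal of functions vanishing to order at least $e$ along every component of $Y$. It is generated by $s^e$ at the points of $Y\setminus\Gamma$.

The sheaf $\ko_\kx/I$ is flat over $R/s^e$, with reduction $\ko_Y$. As $H^0(\ko_Y)=\C$, we have $H^0(\ko_\kx/(I,s^k))=R/s^k$ for $k\leq e$. After subtracting an element of $R$ from $t$, we may therefore assume that $t$ vanishes modulo $(I,s^{\min(j,e)})$. Let $t_\alpha$ be local lifts of $t$, and write
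\[
t_\alpha-t_\beta=s^jv_{\alpha\beta}.
\]

If $j<e$, the restriction $\ob(t)_{|Y}$ is the obstruction to lifting the zero section of $\ko_\kx/(I,s^j)$ to $\ko_\kx/(I,s^{j+1})$. So $u=0$, a contradiction.

Hence $j\geq e$ and $t_\alpha\in I$. By (\ref{pole}), the functions $\tau_\alpha=(t_\alpha/s^e)_{|Y}$ are local sections of $\ko_Y(\Gamma)$, and
\begin{equation}\label{cob}
\tau_\alpha-\tau_\beta=(s^{j-e}v_{\alpha\beta})_{|Y}.
\end{equation}
Their polar parts thus define a section $\sigma$ of $N_{\Gamma/Y}$. As $t_{|A}$ vanishes simply along $\Gamma$, (\ref{pole}) shows that $\sigma\neq0$. Let $S$ be the minimal resolution of the normalized component of $Y$ containing $\Gamma$. The class $\ob(t)$ pulls back to $S$ and restricts to $u$, so $H^1(\ko_S)\to H^1(\ko_\Gamma)$ is non-zero.

\emph{The case $j=e$.} Blow up $S$ along the divisor of $\sigma$. The $\tau_\alpha$ become local sections of $\ko(\Gamma)$ on the blow-up, and lift a trivialization of the new normal bundle. By (\ref{cob}) the Ueda class is $u$. So the new pair is ruled, by proposition \ref{alb}. This contradicts corollary \ref{notruled}.

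\emph{The case $j>e$.} Now the $\tau_\alpha$ define a section $\tau$ of $\ko_Y(\Gamma)$, and hence a pencil $(\Gamma_a)$. As $J$ is simple, $H^1(S,\Q)\to H^1(\Gamma,\Q)$ is surjective. So the Hodge structure of the members near $\Gamma$ is a fixed quotient of $H^1(S,\Q)$, and the pencil is isotrivial by Torelli's theorem.

By proposition \ref{product}, $S=C\times\P_1$, and there is a tail $(Y',\Gamma')$ contained in $Y\setminus\Gamma$ and attached to $S$. It has fewer components than $Y$. On the open set $Y\setminus\Gamma$ of $X$, the functions $t_\alpha/s^e$ define a section $t'$ of $\ko_\kx/s^{j-e}$. Its restriction to $S\setminus\Gamma$ is the affine coordinate $\tau$, and $\ob(t')$ is the restriction of $\ob(t)$. A class in $H^1(C\times\P_1,\ko)$ has the same restriction to all the fibres, so $\ob(t')_{|\Gamma'}=u$. This contradicts the induction hypothesis.
\end{proof}

\subsection{The limit pencil}

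Let $u\in H^1(\ko_C)$ be non-zero. An \emph{arc of direction $u$ and order $j\geq1$} is a line bundle $\kn$ on $C_R$ whose classifying map to $\Pic^0(C)$ has, in linear coordinates, the form $s\mapsto cs^ju+O(s^{j+1})$ with $c\neq0$. Then $\kn/s^j\kn$ is trivial, and the obstruction class of any trivialization is a non-zero multiple of $u$. A base change modifies the order but not the direction.

\begin{theorem}\label{special}
Let $(S_K,C_K)$ be a regular pair whose normal bundle is the generic fibre of an arc $\kn$ of ordinary direction $u$. Let $\wt\kx$ be given by proposition \ref{limit}, $\wt X$ its special fibre, and $j$ the order of $\kn$ after the base change.

Then a trivialization of $\kn/s^j\kn$ lifts to a section $t$ of $\ko_{\wt\kx}(\kc)/s^j$. The reduction of $t$ defines a morphism $f:\wt X\to\P_1$ with $f^{-1}(\infty)=C$, and this pencil is not isotrivial. The class $\ob(t)\in H^1(\wt X,\ko(C))$ restricts on $C$ to a non-zero multiple of $u$.
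\end{theorem}

\begin{proof}
The normal bundle of $\kc$ in $\wt\kx$ is $\kn$, since both bundles have the same generic fibre. From $H^1(\ko_{\wt X})=0$ we get $H^1(\ko_{\wt\kx}/s^j)=0$. So $t$ exists, by the exact sequence
\[
0\longrightarrow\ko_{\wt\kx}/s^j\longrightarrow\ko_{\wt\kx}(\kc)/s^j\longrightarrow\kn/s^j\longrightarrow0 .
\]
The sections $1$ and $t$ generate $\ko_{\wt X}(C)$ and define $f$. The assertion on $\ob(t)$ follows by restriction to $\kc$.

Suppose that the pencil is isotrivial. It comes from a pencil on the stable pair $(X,C)$, to which proposition \ref{product} applies. In particular $C^2=0$ on $X$, so $D=0$ and $\wt\kx=\kx$. We have
\[
\ob(t)_{|A}=u'f+u''\ \in\ H^1(A,\ko(C))=H^1(\ko_C)\otimes(\C f\oplus\C),
\]
where $u'$ is a non-zero multiple of $u$. On $U=X\setminus C$ the section $t$ is a function modulo $s^j$, and $\ob(t)_{|\Gamma_i}=a_iu'+u''$.

Number the tails so that $H^1(\ko_{Y_1})=0$. Then $a_1u'+u''=0$. So $\ob(t)_{|\Gamma_2}=(a_2-a_1)u'$ is ordinary, contrary to proposition \ref{tail}.
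\end{proof}

\subsection{Proof of the main theorem}

\begin{lemma}\label{arcs}
Let $n\geq1$. Suppose that the set of degree $0$ normal bundles of regular pairs $(S,C)$ in which $nC$ is trivial is not thin in $\Pic^0(C)$. (For $n=1$ the condition on $nC$ is empty.) Then for every $u\neq0$ there is such a pair over some field $K$, whose normal bundle is the generic fibre of an arc of direction $u$.
\end{lemma}

\begin{proof}
By the theory of Hilbert schemes, these pairs, together with a trivialization of $nC$, form countably many algebraic families. One of the irreducible parameter varieties $T$ dominates $\Pic^0(C)$, so its image contains a dense open set. Choose an irreducible curve $B\subset\Pic^0(C)$ which meets this open set, and is smooth at the origin with tangent $u$. Its generic point lifts to $T$ over a finite extension $K$ of $\C(B)$. Take for $R$ the local ring of a place of $K$ above the origin.
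\end{proof}

\begin{theorem}\label{precise}
Suppose that $C$ satisfies {\rm(H)} and that $[C]$ lies on no rational curve of $\Mg$. Let $d\geq0$ and let $N\in\Pic^d(C)$ be very general. Then every pair with normal bundle $N$ is ruled.
\end{theorem}

\begin{proof}
By \ref{blow} we may assume that $d=0$. If the statement is false, the normal bundles of regular pairs do not form a thin set, by corollary \ref{dicho}. Apply lemma \ref{arcs} with $n=1$ and $u$ ordinary. Theorem \ref{special} gives a non-constant map $\P_1\to\Mg$ sending $\infty$ to $[C]$, a contradiction.
\end{proof}

If $\Mg$ is not uniruled, the union of its rational curves is thin. This is the case for $g\geq22$ \cite{HM,EH,FJP}, and theorem \ref{main} follows.

\section{Embeddings of primitive multiple curves}\label{embed}

Every smooth algebraic surface is open in a smooth projective one. So a primitive curve of multiplicity $n$ embeds in a smooth algebraic surface if and only if it is the divisor $nC$ of a pair $(S,C)$.

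\subsection{Genus at least 22}

The next statement is a consequence of classical results, and is included for completeness.

\begin{proposition}\label{negative}
If $\deg(L)>0$, every primitive curve $Y$ with conormal bundle $L$ embeds in a smooth projective surface.
\end{proposition}

\begin{proof}
The substitutions of \ref{recall} are holomorphic near $y=0$. They define a germ of smooth analytic surface along $C$, which contains $Y$ and in which $C^2<0$. By \cite{Gr} this germ is the minimal resolution of a normal singularity. An isolated singularity is algebraic \cite[theorem 3.8]{Ar}, so it lies on a normal projective surface. The minimal resolution of that surface contains $Y$, by GAGA.
\end{proof}

\begin{theorem}\label{classif}
Let $(C,L)$ be very general, with $g\geq22$ and $\deg(L)\leq0$. A primitive curve of multiplicity $n\geq2$ with conormal bundle $L$ embeds in a smooth algebraic surface if and only if it is one of the curves $C_n(\sigma)$, $\sigma\in H^1(C,L)$.
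\end{theorem}

\begin{proof}
By theorem \ref{main} a pair with normal bundle $L^*$ is ruled. Near $C$ it is therefore given by an extension (\ref{ext}).
\end{proof}

For $n=2$ this leaves only the trivial curve. For $n=3$ it leaves exactly the split curves, by \cite[proposition 8.4.1]{Dr}.

\subsection{Trivial curves in genus at least 4}

Let $Z_0$ be the coarse moduli space of the bundle of rank one quotients of the Hodge bundle, over the stack of stable curves of genus $g$. It is projective of dimension $4g-4$. If $\Aut(C)$ is trivial, the points of $Z_0$ above $[C]$ are smooth points, and correspond to the lines of $H^1(\ko_C)$. Let $Z\to Z_0$ be a resolution which is an isomorphism over the smooth locus.

The Hodge bundle is nef, so the tautological quotient defines a nef $\Q$-divisor class $\xi$ on $Z$. Fix an integer $m=m(g)\geq1$ such that $m\xi$ is Cartier, and put
\[
n(g)=8m(g-1)+1 .
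\]

\begin{lemma}\label{positive}
If $C$ satisfies {\rm(H)}, every irreducible curve $B\subset Z$ through a point above $[C]$ satisfies $\xi\cdot B\geq1/m$.
\end{lemma}

\begin{proof}
We must exclude $\xi\cdot B=0$. In that case $B$ is not contained in the fibre above $[C]$. So a finite cover of $B$ carries a non-isotrivial family $p$ of stable curves, with $C$ as a fibre, whose Hodge bundle has a quotient line bundle of degree $0$.

By Fujita's theorem (see \cite[theorem 17]{CD}), the Hodge bundle is the direct sum of an ample bundle and a unitary flat one, the latter coming from a local subsystem of $R^1p_*\C$. The ample summand maps to zero in our quotient, so the unitary local system has a summand of rank one. This summand has finite monodromy \cite[4.2.8]{De}. After a further finite cover, $R^1p_*\Q$ therefore has non-zero invariants. They form a constant sub-Hodge structure, by the theorem of the fixed part \cite[4.1.2]{De}. As $J$ is simple, the whole variation is constant. By Torelli's theorem the family is isotrivial, a contradiction.
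\end{proof}

\begin{theorem}\label{linear}
Let $(C,N)$ be very general, with $g\geq4$ and $\deg(N)\geq0$. Let $(S,C)$ be a pair with normal bundle $N$ in which the curve $n(g)C$ is trivial. Then $(S,C)$ is ruled.
\end{theorem}

\begin{proof}
Put $n=n(g)$. By \ref{blow} we may assume that $\deg(N)=0$. Every rational curve through a very general point of $Z$ is free \cite[II.3.11]{Ko1}. As $C$ is very general, we can choose an ordinary class $u$ such that $z=(C,\C u)$ is such a point.

Suppose that the theorem is false. By corollary \ref{dicho} and lemma \ref{arcs} we are in the situation of theorem \ref{special}, with $nC_K$ trivial. Near $C$ put $\theta=\ob(t)/t$; it is a class in $H^1(\ko)$. The formula
\[
a\longmapsto\big(f^{-1}(a),\ \C\,\theta_{|f^{-1}(a)}\big)
\]
defines a morphism $\phi:\P_1\to Z$ with $\phi(\infty)=z$. It is not constant, since $f$ is not isotrivial.

\emph{Step 1: $\deg(\phi^*\xi)\leq1$.} Let $\wt S$ be a resolution of the component of $\wt X$ containing $C$. By duality, $\ob(t)\in H^1(f^*\ko(1))$ gives a morphism $f_*\omega_{\wt S/\P_1}\to\ko(1)$ which is non-zero at $\infty$. Let $\pi:B\to\P_1$ be a finite cover over which $f$ has semistable reduction. The Hodge bundle on $B$ is a subsheaf of full rank of $\pi^*f_*\omega_{\wt S/\P_1}$. Its image in $\pi^*\ko(1)$ is the tautological quotient, which therefore has degree at most $\deg(\pi)$.

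\emph{Step 2: the family $\ky=n\kc\subset\wt\kx$ is trivial over $R$.} Let $\ki$ be the ideal of $\kc$ in $\ky$, and $\kl=\kn^*$. The retraction of $Y_K$ extends to $\ky$, by lemma \ref{separ}. The function $w=1/t$ is an equation of $\kc$ modulo $s^j$, so
\begin{equation}\label{modsj}
\ko_\ky/s^j=\ko_C\otimes(R/s^j)[w]/(w^n).
\end{equation}
Let $\eta:\kl_K\to\ki_K$ be the section given by the trivialization of $Y_K$. Suppose that it is defined over $R$ modulo $\ki^k$, with $2\leq k<n$. The obstruction to lifting it modulo $\ki^{k+1}$ is a class $\epsilon\in H^1(C_R,\kl^{k-1})$. This class is torsion, because it vanishes over $K$. It is divisible by $s^j$, because it vanishes modulo $s^j$ by (\ref{modsj}).

Now $\kl^{k-1}$ is an arc of order $j$. Its cohomology is computed by a complex $R\to R^g$ whose differential vanishes to order exactly $j$. So $H^1(\kl^{k-1})\simeq R^{g-1}\oplus R/s^j$, and $\epsilon=0$. The lift agrees with $\eta$, since $H^0(\kl_K^{k-1})=0$. By induction, $\ko_\ky=\bigoplus_{i<n}\kl^i$.

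\emph{Step 3: $\deg(\phi^*T_Z)\geq n$.} Let $\ell$ be a trivialization of $\kl/s^j$. By step 2 we can write $w=\sum c_i\ell^i$ with $c_i\in R/s^j$. The obstruction class of each $\ell^i$ is a multiple of $u$. So on the special fibre $nC=C\times\Spec(\C[w]/(w^n))$ we have
\[
-w\,\theta=\ob(w)\ \in\ u\otimes\C[w]/(w^n).
\]
Thus both the curve $f^{-1}(a)$ and the line spanned by $\theta$ are constant over the subscheme $w^{n-1}=0$ of $\P_1$. Hence $d\phi$ vanishes to order at least $n-2$ at $\infty$, and gives a non-zero map $\ko(n)\to\phi^*T_Z$. As $\phi$ is free, this bundle is a sum of line bundles of non-negative degrees, and the inequality follows.

\emph{Conclusion.} We apply the theorem of Miyaoka and Mori \cite[II.5.8]{Ko1} to $\phi$ and the nef class $\xi$. It gives a rational curve $B$ through $z$ with
\[
\xi\cdot B\ \leq\ 2\dim(Z)\,\frac{\deg(\phi^*\xi)}{\deg(\phi^*T_Z)}\ \leq\ \frac{8(g-1)}{n}\ <\ \frac1m .
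\]
This contradicts lemma \ref{positive}.
\end{proof}

\begin{para}\emph{Genus $2$ --}
Theorem \ref{linear} fails in genus $2$. Let $\vartheta$ be an equation of $C\subset J$, and $M\in\Pic^0(J)$ an extension of a bundle $N$ of degree $0$. Let $y$ be the tautological section on the total space of $M$, and $\vartheta'$ a non-zero section of $\ko_J(C)\otimes M^{-n}$. The surface $\vartheta+y^n\vartheta'=0$ is smooth along $C$, with normal bundle $N$, and $nC$ is trivial in it. If $N$ is not torsion this surface dominates $J$, so it is not ruled.
\end{para}

\subsection{General curves of large multiplicity}

\begin{theorem}\label{general}
Let $(C,L)$ be very general, with $g\geq4$ and $\deg(L)\leq0$, and let $n>n(g)$. The primitive curve defined by a very general point of $P_n(C,L)$ does not embed in any smooth algebraic surface.
\end{theorem}

\begin{proof}
Let $Y_0$ be the twist of the trivial curve of multiplicity $n$ by a non-zero element of $H^1(T_C\otimes L^{n-1})$. Its subcurve of multiplicity $n-1$ is trivial. The unique retraction of this subcurve does not extend, so $Y_0$ is not split.

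Suppose that the embeddable curves do not form a thin subset of $P_n(C,L)$. The regular pairs, and the ruled pairs with their retractions, form countably many families. By corollary \ref{dicho} they account for all the embeddings. As in lemma \ref{arcs}, we obtain a family $\ky$ over some $R$, with special fibre $Y_0$, whose generic fibre is the divisor $nC_K$ of a regular or ruled pair over $K$. This pair is not ruled, by lemma \ref{separ}, part 1.

Let $\wt\kx$ be given by proposition \ref{limit}, and $\ky'=n\kc\subset\wt\kx$. By lemma \ref{separ}, part 2, the curve $Y'_0$ is trivial or isomorphic to $Y_0$. In both cases $(n-1)C$ is trivial in $\wt X$. So the minimal resolution of the normalized component of $\wt X$ containing $C$ is a ruled pair, by theorem \ref{linear}. This contradicts corollary \ref{notruled}.
\end{proof}

\section{Deformations of surface singularities}\label{singul}

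\subsection{Singularities with a general exceptional curve}

Let $V$ be a normal affine surface with a single singular point $o$. A \emph{one-parameter deformation} of $V$ is a flat affine $R$-scheme $\kv$ of finite type with special fibre $V$, which we are free to shrink around $V$. The semiuniversal deformation of an isolated singularity is algebraic \cite{El}. So a smoothable singularity has a smoothing of this form, for a suitable representative $V$.

We call $\kv$ \emph{equisingular} if, after a base change, there is a projective birational morphism $\kx\to\kv$ such that $\kx$ and its reduced exceptional divisor are smooth over $R$, and the special fibre of $\kx$ is the minimal resolution of $V$.

\begin{theorem}\label{sing}
Let $(C,L)$ be very general, with $g\geq22$ and $\deg(L)\geq1$. Suppose that the exceptional set of the minimal resolution $S\to V$ is $C$, with conormal bundle $L$. Then every one-parameter deformation of $V$ is equisingular. In particular $(V,o)$ is not smoothable.
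\end{theorem}

This applies for instance to the cone $\Spec\big(\bigoplus_{k\geq0}H^0(C,L^k)\big)$.

\begin{proof}
We use the relative canonical model, following the method of \cite{KSB}. After a base change $\kv$ has a semistable resolution. Let $\pi:\kx\to\kv$ be its relative canonical model \cite[chapter 7]{KM}. Then $\kx$ is normal, its special fibre $X$ is semi-log canonical, $K_\kx$ is $\pi$-ample, and $\pi$ is an isomorphism over the smooth locus of $\kv$.

Let $A$ be the normalization of the strict transform of $V$, and $\Delta$ its conductor. As $A$ is log canonical and $g\geq2$, the curve $C$ appears on $A$. Let $c\in\{0,1\}$ be its coefficient in $\Delta$. Let $p:T\to A$ be the minimal resolution, and $q:T\to S$ the induced morphism. The divisor
\[
p^*(K_A+\Delta)-q^*(K_S+cC)
\]
is $q$-exceptional and $q$-nef. It is effective, because $p^*K_A\geq K_T$ and $(S,cC)$ has non-negative discrepancies. By the negativity lemma it is zero. Both $K_A+\Delta$ and $K_S+cC$ are ample over $V$, so $A=S$ and $\Delta=cC$.

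Suppose that $c=1$. Since $\Aut(C)$ is trivial, $C$ is glued to a conductor curve $\Gamma$ of another normalized component $A'$. This component lies above $o$, so it is projective, with ample log canonical divisor. We have $K_\kx\cdot\Gamma=2g-2$. By lemma \ref{adj}, $\Gamma$ is smooth, lies in the smooth locus of $A'$, and meets no other conductor curve. By (\ref{T1}) its normal bundle in $A'$ is $L(D)$, with $D$ effective. Resolving $A'$ and blowing up along $D$, we obtain a pair with normal bundle $L$. It is ruled by theorem \ref{main}, contrary to corollary \ref{notruled}.

So $c=0$. Then $X=S$, and after shrinking $\kv$ the scheme $\kx$ is smooth over $R$. Since $V$ is normal, $\pi_*\ko_\kx\to\pi_*\ko_S$ is surjective, so $R^1\pi_*\ko_\kx$ has no $s$-torsion. Its reduction $R^1\pi_*\ko_S$ is not zero. Hence the generic fibre contains exceptional curves that specialize into $C$. Let $\ke$ be the reduced exceptional divisor. Its special fibre is $rC$ with $r\geq1$, and it remains to see that $r=1$.

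Suppose that modulo $s^k$ the divisor $\ke$ is $r$ times a relative divisor, with local equations $y_\alpha$; this holds for $k=1$. Modulo $s^{k+1}$ it has equations $y_\alpha^r+s^kb_\alpha$. The functions $b_\alpha/y_\alpha^r$ define a global section of $\ko_S(rC)/\ko_S(C)$, which is zero because $C^2<0$. So we can write $b_\alpha=r\,y_\alpha^{r-1}b'_\alpha$, and $\ke$ has equations $(y_\alpha+s^kb'_\alpha)^r$ modulo $s^{k+1}$. By induction, $\ke$ is $r$ times a divisor in the formal completion of $\kx$. As $\ke$ is reduced, $r=1$.
\end{proof}

\end{document}
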